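# A short proof of controllability by real controls for Schrödinger equations on tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Wang and M. Wang determined which states of the Schrödinger equation on $\mathbb T^d$ can be steered to zero by a real-valued control. They treat open control regions with a continuous potential, and measurable product regions with a constant potential. Their two proofs are different, and rest on the observability theorems of Anantharaman–Macià and Burq–Zhu. We give one short proof of a common generalization, without assuming any observability theorem. The main step is to pair a sequence of almost unobserved solutions with free waves whose frequencies lie in an affine subspace of minimal dimension. In the limit this produces a nonzero exact solution that vanishes on the control region.

## 1. Introduction

### The theorem

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ carry normalized Lebesgue measure. Fix $T>0$ and $V\in C(\mathbb T^d;\mathbb R)$, and put
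$$Q=(0,T)\times\mathbb T^d,\qquad H=-\Delta+V .$$
We regard $L^2=L^2(\mathbb T^d;\mathbb C)$ as a real Hilbert space, with inner product $\operatorname{Re}\int\phi\bar\psi$ and norm $\|\cdot\|$.

For measurable $G\subset Q$, let $X_G$ be the set of $u_0\in L^2$ for which there is a real-valued $f\in L^2(G)$ such that the solution of
$$\partial_tu=-iHu+\mathbf 1_Gf,\qquad u(0)=u_0,$$
satisfies $u(T)=0$. Let
$$\mathcal K_{\rm Im}=\{\phi\in\ker H:\operatorname{Re}\phi=0\}=\{i\operatorname{Im}\phi:\phi\in\ker H\},$$
and let $\Pi$ be the orthogonal projection onto this real subspace.

Partition the variables $t,x_1,\dots,x_d$ into blocks of one or two variables, and write $Q=\prod_jQ_j$ accordingly. A *product set* is a set $\prod_jG_j$, where each $G_j\subset Q_j$ is measurable and has positive measure. These are the admissible measurable product sets of [WW].

**Theorem 1.** *Let $G\subset Q$ be a measurable set containing a product set. Then*
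$$X_G=\mathcal K_{\rm Im}^{\perp},$$
*and there is a constant $C$ such that*
$$\|\phi\|^2\le C\,\|\operatorname{Re}e^{-itH}\phi\|_{L^2(G)}^2+\|\Pi\phi\|^2\qquad(\phi\in L^2).\tag{1}$$

### Previous results

Wang and Wang [WW] proved Theorem 1 in two cases.

* **(A)** $G=(0,T)\times E$ with $E$ open and nonempty [WW, Theorems 1.1 and 3.1]. Such a set contains an open box, which is a product set.
* **(B)** $V$ is constant, $T=2\pi$, and $G$ is a product set [WW, Theorems 1.2 and 4.1].

I know of no other proof of either result. Both proofs in [WW] take as given the complex observability inequality
$$\|\phi\|^2\le C\|e^{-itH}\phi\|^2_{L^2(G)}.\tag{2}$$
For $V=0$ and open sets, (2) is due to Jaffard [Jaf] and Komornik [K]. In case (A) it was proved by Anantharaman and Macià [AM], using two-microlocal measures; see also Burq and Zworski [BZw] for $d=2$. Burq and Zhu [BZh] proved it for a class of rough sets and potentials that covers both cases. Their method, inspired by Bourgain [B], uses cluster decompositions and induction over sublattices. Le Balc'h and Yu [LY] made that method quantitative for $V=0$ and open sets.

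To pass from (2) to (1) in case (A), [WW] uses a high-frequency estimate based on Weyl's law and a spectral analysis of the unobservable space. In case (B), it uses multiplier approximation, Riesz bounds for a double spectrum, stability under removal of small sets, and an induction that absorbs low frequencies one at a time.

### What is new

One argument proves (A) and (B), with neither (2) nor the machinery just listed. It also covers product sets with a nonconstant potential, which [WW] does not. The main new step is the proof of Proposition 4, which uses Fourier series, one integration by parts, and the Arzelà–Ascoli theorem. In our setting, (2) follows as a corollary.

Several ingredients are borrowed, and are reproved here.

* The compactness–uniqueness scheme is that of Bardos, Lebeau and Rauch [BLR].
* Lemma 2 follows the uniqueness argument of [BZh]. Lemma 3 is Zygmund's argument [Z], applied to slices as in [BZh].
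* The fact that resonant frequencies lie in affine hyperplanes underlies the work of Bourgain and Jakobson on quantum limits [Jak]. Averaged potentials occur in [AM, BZw].
* The oscillation of forward–backward cross terms, and intersections of $G$ with a translate, are also used in [WW].

### Classical facts used

Beyond basic Fourier and functional analysis, we use three facts.

**(F1)** If $F\in L^2(\mathbb R)$ has Fourier transform supported in a half-line and vanishes on a set of positive measure, then $F=0$. This is boundary uniqueness in the Hardy space [D, Chapter 11].

**(F2)** If $y\in H^1(\mathbb T^d;\mathbb R)$, then $\nabla y=0$ a.e. on $\{y=0\}$ [GT, Lemma 7.7].

**(F3)** An eigenfunction of $-\Delta+V$ on $\mathbb T^d$, with $V$ real and bounded, cannot vanish on a set $E$ of positive measure.

Case (A) needs (F3) only for open $E$. This is ordinary elliptic unique continuation [SS], which [WW] also uses. Case (B) needs it only for constant $V$, where eigenfunctions are trigonometric polynomials and the fact is elementary. In general, vanishing on a set of positive measure produces a zero of infinite order [FG], and strong unique continuation applies [JK]. For $d<3$, one first adds dummy variables.

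## 2. Two lemmas

**Lemma 2.** *For any $V\in C(\mathbb T^d;\mathbb R)$ and $\phi\in L^2$, if $u=e^{-itH}\phi$ vanishes a.e. on a set $G\subset Q$ of positive measure, then $\phi=0$.*

*Proof.* The function $F(t,x)=u(t,x)/(1+it)$ belongs to $L^2(\mathbb R\times\mathbb T^d)$. Expand $\phi$ in eigenfunctions of $H$. Each eigenvalue satisfies $\lambda\ge\min V$, and
$$\frac{e^{-it\lambda}}{1+it}=\int_\lambda^\infty e^{\lambda-s}e^{-its}\,ds .$$
So for a.e. $x$, the Fourier transform of $F(\cdot,x)$ is supported in a half-line.

Let $E$ be the set of $x$ for which $\{t:(t,x)\in G\}$ has positive measure. By Fubini's theorem and (F1), we have $|E|>0$ and $u=0$ a.e. on $\mathbb R\times E$. The component of $\phi$ in the $\lambda$-eigenspace is the $L^2$ limit
$$\lim_{L\to\infty}\frac1L\int_0^Le^{it\lambda}u(t)\,dt .$$
It therefore vanishes on $E$, and is zero by (F3). ∎

The next lemma is trivial for open $G$, so it is not needed in case (A).

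**Lemma 3.** *Let $G$ be a product set and $\varepsilon>0$. There is an open set $\Omega$ with $G\subset\Omega\subset Q$ such that*
$$\|e^{it\Delta}\psi\|_{L^2(\Omega\setminus G)}\le\varepsilon\|\psi\|\qquad(\psi\in L^2).$$

*Proof.* View $g=e^{it\Delta}\psi$ as a function on $\mathbb T^{1+d}$, with normalized measure. Its spectrum lies on the paraboloid $\{(-|n|^2,n)\}$. Let $z'$ denote the variables of the $j$th block and $z''$ the others, and write $g=\sum_\ell g_\ell(z')e^{i\ell\cdot z''}$.

The spectrum of each $g_\ell$ lies on a circle, on a parabola, or in a two-point set. A nonzero vector is a difference of two points of such a set in at most two ways. If $c_\xi$ are the Fourier coefficients of $g_\ell$, it follows that
$$\big\||g_\ell|^2\big\|_2^2=\sum_\eta\Big|\sum_{\xi-\xi'=\eta}c_\xi\overline{c_{\xi'}}\Big|^2\le\|g_\ell\|_2^4+2\sum_{\xi\ne\xi'}|c_\xi|^2|c_{\xi'}|^2\le3\|g_\ell\|_2^4 .$$
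Hence $\int|g|^2\,dz''=\sum_\ell|g_\ell|^2$ has norm at most $\sqrt3\,\|\psi\|^2$ in $L^2(dz')$. By Cauchy–Schwarz and periodicity in $t$, every measurable $S\subset Q_j$ satisfies
$$\int_{Q\cap\{z'\in S\}}|g|^2\le C_T\,|S|^{1/2}\|\psi\|^2 .$$

Choose open sets $\Omega_j$ with $G_j\subset\Omega_j\subset Q_j$ and $|\Omega_j\setminus G_j|$ small, and put $\Omega=\prod_j\Omega_j$. Every point of $\Omega\setminus G$ has, for some $j$, its $j$th block in $\Omega_j\setminus G_j$. Summing the last estimate over $j$ proves the lemma. ∎

## 3. The main step

Define the bounded real-linear operator
$$R_G:L^2\to L^2(G;\mathbb R),\qquad R_G\phi=(\operatorname{Re}e^{-itH}\phi)|_G .$$

**Proposition 4.** *Let $G$ be a product set. If $\phi_k\rightharpoonup0$ weakly in $L^2$ and $\|R_G\phi_k\|_{L^2(G)}\to0$, then $\|\phi_k\|\to0$.*

*Proof.* Suppose not. We may assume $\|\phi_k\|\le1$. For $S\subset\mathbb R^d$, let $P_S$ be the projection onto the spatial frequencies in $S\cap\mathbb Z^d$.

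Choose an affine subspace $D\subset\mathbb R^d$ of **least dimension** such that $\|P_D\phi_k\|\not\to0$. One exists, since $\mathbb R^d$ has this property. Pass to a subsequence along which $\|P_D\phi_k\|^2\to m>0$.

Call a set *thin* if it is covered by finitely many affine subspaces of dimension less than $\dim D$. By minimality, $\|P_S\phi_k\|\to0$ for every thin $S$. Since $\phi_k\rightharpoonup0$, the subspace $D$ is not a point, so finite sets are thin. Put
$$u_k=e^{-itH}\phi_k,\qquad g_k=e^{it\Delta}P_D\phi_k,\qquad w_k=u_k\overline{g_k},\qquad \Gamma=\mathbb Z^d\cap(D-D)^\perp .$$

At each time, $w_k$ and $u_kg_k$ have norm at most $1$ in $L^1(\mathbb T^d)$. We compute their *vague* limits, meaning limits against all test functions in $C_c(Q)$. By the $L^1$ bound and the Stone–Weierstrass theorem, it suffices to test against $\theta(t)e^{-ih\cdot x}$ with $\theta\in C_c^\infty(0,T)$ and $h\in\mathbb Z^d$. Hats will denote Fourier coefficients in $x$, and sums over $n$ run over $D\cap\mathbb Z^d$.

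**Step 1: the oscillating coefficients disappear.** Put $b_k(t,p)=e^{it|p|^2}\hat u_k(t,p)$ for $p\in\mathbb Z^d$. By Duhamel's formula, $b_k$ is $C^1$ in $t$ with values in $\ell^2$, and
$$i\partial_tb_k(t,p)=e^{it|p|^2}\,\widehat{Vu_k}(t,p),\qquad \|b_k(t)\|_{\ell^2}\le1,\qquad\|\partial_tb_k(t)\|_{\ell^2}\le\|V\|_\infty .$$
For fixed $h\in\mathbb Z^d$,
$$\widehat{w_k}(t,h)=\sum_n e^{-it(|h+n|^2-|n|^2)}\,b_k(t,h+n)\,\overline{\hat\phi_k(n)},\tag{3}$$
$$\widehat{u_kg_k}(t,h)=\sum_n e^{-it(|h-n|^2+|n|^2)}\,b_k(t,h-n)\,\hat\phi_k(n).\tag{4}$$

Let $I_k(t)$ be either sum, write its exponential as $e^{-it\omega(n)}$, and set
$$S_M=\{n\in D\cap\mathbb Z^d:|\omega(n)|\le M\}.$$
Integrate by parts in the terms with $n\notin S_M$, and apply Cauchy–Schwarz in $n$ to both groups of terms. This gives
$$\Big|\int_0^T\theta I_k\,dt\Big|\le\|\theta\|_1\,\|P_{S_M}\phi_k\|+\frac{\|\theta'\|_1+\|V\|_\infty\|\theta\|_1}{M}.$$

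In (4), the set $S_M$ is finite, hence thin. In (3) with $h\notin\Gamma$, the function $\omega(n)=2n\cdot h+|h|^2$ is affine and nonconstant on $D$, and takes integer values at lattice points. So $S_M$ lies in finitely many hyperplanes of $D$, and is again thin. Letting $k\to\infty$ and then $M\to\infty$, we obtain
$$u_kg_k\to0\ \text{ vaguely},\qquad \widehat{w_k}(\cdot,h)\to0\ \text{ in }\mathcal D'(0,T)\ \text{ for }h\notin\Gamma.\tag{5}$$

**Step 2: the other coefficients have a nonzero limit.** Fix $n_0\in D\cap\mathbb Z^d$. For $h\in\Gamma$, the frequency $\omega(n)$ in (3) equals $|h+n_0|^2-|n_0|^2$ for all $n\in D$. Differentiating (3) therefore gives
$$i\partial_t\widehat{w_k}(t,h)=\big(|h+n_0|^2-|n_0|^2\big)\widehat{w_k}(t,h)+\widehat{Vw_k}(t,h)\qquad(h\in\Gamma).\tag{6}$$
For fixed $h$, both $\widehat{w_k}(t,h)$ and the right side of (6) are bounded uniformly in $k$ and $t$. By Arzelà–Ascoli and a diagonal extraction, $\widehat{w_k}(\cdot,h)$ converges uniformly on $[0,T]$ to a continuous function $a_h$, for every $h\in\Gamma$.

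The translates $D+h$, $h\in\Gamma$, are disjoint because $\Gamma\perp D-D$. By (3) and Cauchy–Schwarz,
$$\sum_{h\in\Gamma}|\widehat{w_k}(t,h)|^2\le\sum_{h\in\Gamma}\|P_{D+h}u_k(t)\|^2\le1 .$$
Thus $w(t)=\sum_{h\in\Gamma}a_h(t)e^{ih\cdot x}$ is a bounded, weakly continuous function from $[0,T]$ to $L^2$. Together with (5), this shows that $w_k\to w$ vaguely. Moreover $w(0)\ne0$, since
$$a_0(0)=\lim_k\|P_D\phi_k\|^2=m .$$

**Step 3: the limit yields a Schrödinger solution.** Let $V_\Gamma=P_\Gamma V$. This is the average of the translates of $V$ over the closure of the image of $D-D$ in $\mathbb T^d$, which is a compact subgroup. So $V_\Gamma$ is real and continuous. Since $w(t)$ has spectrum in the group $\Gamma$, we have $P_\Gamma(Vw)=V_\Gamma w$.

As $V$ is continuous, $Vw_k\to Vw$ vaguely. Passing to the limit in (6) gives, in $\mathcal D'(0,T)$,
$$ia_h'=\big(|h+n_0|^2-|n_0|^2\big)a_h+\widehat{V_\Gamma w}(\cdot,h)\qquad(h\in\Gamma).$$
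Both $w$ and $V_\Gamma w$ have spectrum in $\Gamma$. Hence $v=e^{i(n_0\cdot x-|n_0|^2t)}w$ satisfies
$$i\partial_tv=(-\Delta+V_\Gamma)v$$
in distributions. Pairing this equation with the eigenfunctions of $-\Delta+V_\Gamma$, which lie in $H^2(\mathbb T^d)$, gives
$$v(t)=e^{-it(-\Delta+V_\Gamma)}v(0),\qquad v(0)\ne0.\tag{7}$$

**Step 4: the limit vanishes on $G$.** By (5),
$$2(\operatorname{Re}u_k)\,\overline{g_k}=w_k+\overline{u_kg_k}\longrightarrow w\quad\text{vaguely}.$$
Given $\varepsilon>0$, take $\Omega$ from Lemma 3. For $\zeta\in C_c(\Omega)$ with $|\zeta|\le1$, Cauchy–Schwarz on $G$ and on $\Omega\setminus G$ gives
$$\Big|\int_Q\zeta w\Big|\le2\sqrt T\,\limsup_k\Big(\|R_G\phi_k\|_{L^2(G)}+\|g_k\|_{L^2(\Omega\setminus G)}\Big)\le2\sqrt T\,\varepsilon .$$
Taking the supremum over $\zeta$ yields $\int_G|w|\le\int_\Omega|w|\le2\sqrt T\varepsilon$. Since $\varepsilon$ is arbitrary, $v=0$ a.e. on $G$. In view of (7), this contradicts Lemma 2 for the potential $V_\Gamma$. ∎

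## 4. The kernel, and the end of the proof

**Proposition 5.** *If $G$ is a product set, then $\ker R_G=\mathcal K_{\rm Im}$.*

*Proof.* Clearly $\mathcal K_{\rm Im}\subset\ker R_G$. Conversely, let $\phi\in\ker R_G$ and $u=e^{-itH}\phi$.

Write $G=A\times B$, where $A$ is the factor containing the time variable, and let $A-s$ denote its translate in time. By continuity of translations in $L^1$, we can choose positive $s_k\to0$ with
$$\sum_k|A\setminus(A-s_k)|<|A| .$$
Then
$$G'=\Big(A\cap\bigcap_k(A-s_k)\Big)\times B$$
is again a product set. Both $G'$ and all its translates $G'+(s_k,0)$ lie in $G$. Therefore
$$\frac{e^{-is_kH}\phi-\phi}{s_k}\in\ker R_{G'}\qquad\text{for every }k .$$

These quotients converge to $-iH\phi$ in $\mathcal D'(\mathbb T^d)$. By Proposition 4, $\ker R_{G'}$ contains no infinite orthonormal sequence. It is thus finite-dimensional, and hence closed in $\mathcal D'(\mathbb T^d)$. It follows that
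$$-iH\phi\in\ker R_{G'}\subset L^2 .$$
In particular, $u(t)\in H^2(\mathbb T^d)$ for all $t$, and $\operatorname{Im}Hu=\operatorname{Re}(-iHu)=0$ a.e. on $G'$.

On the other hand, $\operatorname{Re}u=0$ a.e. on $G$. Applying (F2) to $\operatorname{Re}u(t)$ and then to its first derivatives gives $\Delta\operatorname{Re}u=0$ a.e. on $G$. So $\operatorname{Re}Hu=H\operatorname{Re}u=0$ a.e. on $G$.

Thus the solution $Hu=e^{-itH}H\phi$ vanishes a.e. on $G'$, and Lemma 2 gives $H\phi=0$. Now $\operatorname{Re}\phi$ is a stationary solution that vanishes a.e. on $G$. By Lemma 2 again, $\operatorname{Re}\phi=0$. ∎

**Proof of Theorem 1.** Enlarging $G$ preserves (1), so it suffices to prove (1) for a product set. We claim that $R_G$ is then bounded below on $\mathcal K_{\rm Im}^\perp$.

Otherwise there are unit vectors $\phi_k\in\mathcal K_{\rm Im}^\perp$ with $R_G\phi_k\to0$. A subsequence converges weakly to an element of $\mathcal K_{\rm Im}^\perp\cap\ker R_G$. This element is $0$ by Proposition 5, which contradicts Proposition 4. Applying the lower bound to $\phi-\Pi\phi$, and using $R_G\Pi\phi=0$, gives (1).

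Now let $G$ be any set as in the theorem. By (1), $R_G$ has closed range and kernel $\mathcal K_{\rm Im}$. Its real adjoint is
$$R_G^*f=\int_0^Te^{itH}(\mathbf 1_Gf)(t)\,dt .$$
By Duhamel's formula, the controlled solution satisfies $u(T)=e^{-iTH}(u_0+R_G^*f)$. The closed range theorem now gives
$$X_G=\operatorname{Ran}R_G^*=(\ker R_G)^\perp=\mathcal K_{\rm Im}^\perp .\qquad∎$$

## 5. Remarks

1. **Complex observability follows.** Add (1) for $\phi$ and for $i\phi$. The sum $\|\Pi\phi\|^2+\|\Pi(i\phi)\|^2$ is the squared norm of the projection of $\phi$ onto $\ker H$, so it is at most $\|\phi\|^2$. This gives (2). We have thus reproved the observability theorems of [AM] and [BZh] for continuous potentials and the sets of Theorem 1.

2. **The correction term is optimal**, as noted in [WW]. Since $R_G$ vanishes on $\mathcal K_{\rm Im}$, the projection $\Pi$ in (1) cannot be replaced by the projection onto a proper subspace of $\mathcal K_{\rm Im}$.

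3. **Scope.** Like the proofs in [WW], this proof gives no explicit constant in (1). It does not treat arbitrary sets of positive measure when $d\ge2$.

## References

[AM] N. Anantharaman and F. Macià, *Semiclassical measures for the Schrödinger equation on the torus*, J. Eur. Math. Soc. 16 (2014), 1253–1288.

[BLR] C. Bardos, G. Lebeau and J. Rauch, *Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary*, SIAM J. Control Optim. 30 (1992), 1024–1065.

[B] J. Bourgain, *On the control problem for Schrödinger operators on tori*, in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014, 97–105.

[BZh] N. Burq and H. Zhu, *Observability of Schrödinger propagators on tori in rough settings*, arXiv:2509.23965 (2025).

[BZw] N. Burq and M. Zworski, *Control for Schrödinger operators on tori*, Math. Res. Lett. 19 (2012), 309–324.

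[D] P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[FG] D. G. de Figueiredo and J.-P. Gossez, *Strict monotonicity of eigenvalues and unique continuation*, Comm. Partial Differential Equations 17 (1992), 339–346.

[GT] D. Gilbarg and N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[Jaf] S. Jaffard, *Contrôle interne exact des vibrations d'une plaque rectangulaire*, Portugal. Math. 47 (1990), 423–429.

[Jak] D. Jakobson, *Quantum limits on flat tori*, Ann. of Math. 145 (1997), 235–266.

[JK] D. Jerison and C. Kenig, *Unique continuation and absence of positive eigenvalues for Schrödinger operators*, Ann. of Math. 121 (1985), 463–494.

[K] V. Komornik, *On the exact internal controllability of a Petrowsky system*, J. Math. Pures Appl. 71 (1992), 331–342.

[LY] K. Le Balc'h and J. Yu, *Quantitative observability of the Schrödinger equation in the torus from open sets*, arXiv:2605.02480 (2026).

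[SS] M. Schechter and B. Simon, *Unique continuation for Schrödinger operators with unbounded potentials*, J. Math. Anal. Appl. 77 (1980), 482–492.

[WW] G. Wang and M. Wang, *Controllable subspaces and real-part observability for Schrödinger equations on $\mathbb T^d$*, arXiv:2608.04357 (2026).

[Z] A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974), 189–201.
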